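\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\F}{\mathcal F}
\newcommand{\toD}{\stackrel{\mathcal D}{\longrightarrow}}

\title{\bf\Large A Single Martingale for the Integration of Time- and
State-domain Volatility Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Summary \end{center}

The current volatility of a diffusion can be estimated from the latest returns,
or from older returns observed near the current level. The main theorem of Fan,
Fan \& Jiang (2005) says that the two estimators are asymptotically independent
and that their weighted average is asymptotically normal. We give a simpler,
self-contained proof. Both errors reduce to weighted sums of one independent
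sequence of centred chi-squared variables. Once a short stretch of history is
dropped and the recent variables are listed before the old ones, a single use of
the martingale central limit theorem gives both assertions. The proof needs no
mixing rate and no assumption on transition densities, and it accounts for the
randomness of the level at which the state-domain estimator is evaluated.\\

\noindent{\it Some key words:} Asymptotic independence; Diffusion; Martingale;
State-domain; Time-domain; Volatility.

\section{Introduction}

To judge how volatile an interest rate is today, one may look at its last few
movements, or at how it moved on earlier occasions when it stood at today's
level. The two samples are mostly far apart in time. One therefore expects two
nearly independent estimates, and a gain from averaging them.

To make this precise, let $r_t$ be a stationary solution of
\begin{equation}\label{sde}
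dr_t=\mu(r_t)\,dt+\sigma(r_t)\,dB_t,
\end{equation}
where $B$ is a Brownian motion. We observe $X_i=r_{t_i}$ at $t_i=i\Delta$,
$0\le i\le N$, and form the returns $Y_i=\Delta^{-1/2}(X_{i+1}-X_i)$. Write
$v=\sigma^2$, and $X=X_N$ for the current state. The target is $v(X)$. The
time-domain estimator uses the last $n$ returns, and the state-domain estimator
the first $m=N-n$.

Their joint limit is Theorem 3 of Fan, Fan \& Jiang (2005), hereafter FFJ; we
refer throughout to the arXiv version. Its proof has three parts. The time domain
is treated by Kolmogorov's continuity theorem, an expansion in iterated It\^o
integrals and a martingale limit theorem. The state domain is treated by a
big-block and small-block limit theorem (Fan \& Yao, 2003), with bias and
covariance estimates from Fan \& Zhang (2003) and a reduction to zero drift from
Fan \& Yao (1998). The two limits are then joined by the inequality of Volkonskii
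\& Rozanov (1959). The last two parts handle $X$ as if it were fixed, although
every kernel weight depends through $X$ on the recent data. Fan, Fan \& Lv (2007)
give a matrix version, conditional on the current state. They use local time and
require a bandwidth much larger than $\Delta^{1/2}$. As Section 3.2 shows, this
excludes the case in which the two estimators are comparably precise.

Our proof replaces the three parts by one. A first-moment bound on the Euler
error expresses both estimators through the same independent variables. A
Gaussian density bound shows that kernel sums at $X$ have the same order as at a
fixed point, so that a gap can be opened between the old and the recent data. We
then read the recent data \emph{first}. In that order $X$ is known before any
kernel weight is needed, and every linear combination of the two errors is a
martingale. Apart from basic stochastic calculus, we use only two textbook facts,
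stated in the Appendix.

Several ingredients are borrowed. Freezing the volatility over a sampling
interval is standard (Jacod \& Protter, 2012), as is the martingale treatment of
kernel estimators at a fixed point (Florens-Zmirou, 1993; Bandi \& Phillips,
2003). The density bound comes from the classical combination of the Lamperti and
Girsanov transformations; see Dacunha-Castelle \& Florens-Zmirou (1986). FFJ
already discard a negligible block, and the replacement of separated blocks by
independent ones is familiar from Yu (1994). Beutner, Heinemann \& Smeekes (2017)
and Lunde (2019) use such gaps to justify sample splitting in time series.

\section{Estimation of Volatility}

Conditions (C1)--(C6) of the Appendix are in force throughout, and all proofs are
given there. Let $\F_t$ be generated by the path of $r$ up to time $t$, and put
$$
\varepsilon_i=\Delta^{-1/2}(B_{t_{i+1}}-B_{t_i}),\qquad
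\xi_i=(\varepsilon_i^2-1)/\sqrt2 .
$$
Each $\xi_i$ has mean zero and variance one, and is independent of $\F_{t_i}$.
The letter $M$ denotes constants that do not depend on $N$.

\subsection{Time-domain estimator}

Exponential smoothing with parameter $0<\lambda\le1$ gives
$$
\hat\sigma^2_{ES}=\sum_{i=m}^{N-1}a_iY_i^2,\qquad
a_i=\frac{\lambda^{N-1-i}}{1+\lambda+\cdots+\lambda^{n-1}} .
$$
As $n(1-\lambda)\to c$, summation of the geometric series yields
\begin{equation}\label{ai}
\max_i a_i=O(1/n),\qquad
n\sum_i a_i^2\to\tau=\frac c2\,\frac{e^c+1}{e^c-1},
\end{equation}
with $\tau=1$ if $c=0$. The standardized error is
$$
Z_1=\sqrt n\,\{\hat\sigma^2_{ES}-v(X)\}/s_1(X),\qquad s_1^2(x)=2\tau v^2(x).
$$

\begin{proposition}\label{P1}
The Euler error $e_i=Y_i^2-v(X_i)\varepsilon_i^2$ satisfies
$E|e_i|\le M\Delta^{1/2}$, and
$$
Z_1=(n/\tau)^{1/2}\sum_{i=m}^{N-1}a_i\xi_i+o_P(1).
$$
\end{proposition}

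\subsection{State-domain estimator}

For a kernel $W$ and a bandwidth $h$, put $u_i=(X_i-X)/h$, $W_j(u)=u^jW(u)$ and
$D_j=(mh)^{-1}\sum_{i<m}W_j(u_i)$. Such sums always start at $i=0$. The local
linear estimator at the current state is
\begin{equation}\label{ll}
\hat\sigma^2_S=\sum_{i<m}L_iR_i,\qquad
L_i=\frac{W(u_i)}{mh}\,\frac{D_2-u_iD_1}{D_0D_2-D_1^2}.
\end{equation}
The response $R_i$ is either $Y_i^2$ or the squared residual
$\{Y_i-\hat f(X_i)\}^2$. Here $\hat f$ is the local linear regression of $Y_i$ on
$X_i$, $i<m$, with kernel $K$ and bandwidth $h_1$. We cover both choices. A fit
may be defined arbitrarily when its denominator vanishes, an event whose
probability tends to zero. With $p$ the invariant density and $\nu_0=\int W^2$,
set
$$
Z_2=\sqrt{mh}\,\{\hat\sigma^2_S-v(X)\}/s_2(X),\qquad
s_2^2(x)=2\nu_0v^2(x)/p(x).
$$

The point $X$ lies in the future of every term of (\ref{ll}). Outside an event of
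small probability, this costs only a constant factor.

\begin{proposition}\label{P2}
For each $\delta>0$ there are a constant $M$ and, for each $N$, an event $G$ with
$P(G)\ge1-\delta$, such that the following holds. Let $b>0$ and
$1/\Delta\le\ell\le m$, let $g$ be bounded with compact support, and let the
$\eta_i$ be identically distributed and $\F_{t_{i+1}}$-measurable. Then
$$
E\Bigl\{1_G\Bigl|\sum_{i=m-\ell}^{m-1}
g\Bigl(\frac{X_i-X}{b}\Bigr)\eta_i\Bigr|^q\Bigr\}
\le M\ell b\,E|\eta_0|^q\int|g|^q
$$
for $q=1$, and also for $q=2$ if $E(\eta_i\mid\F_{t_i})=0$.
\end{proposition}

The design sums also have their usual limits.

\begin{proposition}\label{P3}
If $g$ is bounded with compact support, $b\to0$ and $mb\to\infty$, then
$$
\frac1{mb}\sum_{i<m}g\Bigl(\frac{X_i-X}{b}\Bigr)=p(X)\int g+o_P(1).
$$
\end{proposition}

These two results give the counterpart of Proposition~\ref{P1}.

\begin{proposition}\label{P4}
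For either choice of response,
$$
Z_2=\{mh\,\nu_0\,p(X)\}^{-1/2}\sum_{i<m}W(u_i)\frac{v(X_i)}{v(X)}\,\xi_i+o_P(1).
$$
\end{proposition}

\section{Dynamic Integration of the Two Estimators}

\subsection{Dynamic weights}

The integrated estimator is
$\hat\sigma_I^2=\hat w\hat\sigma^2_{ES}+(1-\hat w)\hat\sigma_S^2$. In their limit
theorem FFJ identify the estimated weight with its target. We allow any weight
for which
\begin{equation}\label{w}
\hat w=w(X)+o_P(1)
\end{equation}
with a Borel function $w$ taking values in $[0,1]$.

The weight proposed by FFJ has the form
\begin{equation}\label{plug}
\hat w=\frac{\hat\sigma_S^4\sum_iL_i^2}
{\hat\sigma_S^4\sum_iL_i^2+\hat c\,\hat\sigma_{ES}^4},
\end{equation}
where $2\hat c\,\hat\sigma_{ES}^4$ estimates the variance of $\hat\sigma^2_{ES}$.
By Section 2, both estimators are consistent and
$mh\sum_iL_i^2=\nu_0/p(X)+o_P(1)$. Suppose that $n/(mh)\to d<\infty$ and that
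$n\hat c$ tends in probability to a constant $\tau'>0$. Then (\ref{w}) holds with
$w=d\nu_0/(d\nu_0+\tau'p)$. If $\tau'=\tau$, as for $\hat c=\sum_ia_i^2$, this is
the optimal weight $ds_2^2/(s_1^2+ds_2^2)$.

\subsection{Sampling properties}

We can now state the main theorem of FFJ.

\begin{theorem}\label{T}
Assume (C1)--(C5), and also (C6) if residuals are used.
\begin{itemize}
\item[(a)] $(Z_1,Z_2)^T\toD\mathcal N(0,I_2)$.
\item[(b)] If (\ref{w}) holds and $n/(mh)\to d\in(0,\infty)$, then
$$
\{mh/\omega(X)\}^{1/2}\{\hat\sigma_I^2-v(X)\}\toD\mathcal N(0,1),
$$
where $\omega=w^2s_1^2/d+(1-w)^2s_2^2$.
\end{itemize}
\end{theorem}

For the optimal weight, $1/\omega=d/s_1^2+1/s_2^2$, so the precisions of the two
estimators add. The endpoint cases follow at once from (a) and identity
(\ref{comb}) below. If $d=\infty$, (b) holds whenever $w<1$. If $d=0$, the weight
(\ref{plug}) with $\tau'>0$ is $O_P\{n/(mh)\}$, and (b) holds with
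$\omega=s_2^2$.

In the setting of (b),
$$
\frac{h}{\Delta^{1/2}}=\frac{mh}{n}\cdot\frac{n\Delta^{1/2}}{m\Delta}\to0 .
$$
An example is $\Delta=m^{-4/5}$, $h=m^{-2/3}$, $n\sim m^{1/3}$. A typical step of
the process is then much longer than the kernel window. This is why we do not
approximate kernel sums by occupation times.

\section{Conclusions}

The normality of each estimator, their independence and the normality of their
randomly weighted average all follow from one martingale limit. Independence
appears because the two estimators use disjoint sets of the $\xi_i$, so that the
conditional variance has no cross term. The diffusion must forget its past, but
the speed at which it does so is irrelevant.

\section{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The conditions are as follows, with limits taken as $N\to\infty$.

\begin{description}
\item[(C1)] The process $r$ is a stationary solution of (\ref{sde}) in an open
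interval $I$, with invariant law $\pi(dx)=p(x)dx$. On $I$, $\mu$ is locally
bounded, $\sigma>0$, and $v=\sigma^2$ is Lipschitz and twice differentiable.
\item[(C2)] $E\mu^4(r_0)+E\sigma^4(r_0)<\infty$.
\item[(C3)] $W$ is a bounded even density that vanishes outside $[-1,1]$.
\item[(C4)] $n\to\infty$, $n^2\Delta\to0$ and $n(1-\lambda)\to c<\infty$.
\item[(C5)] $mh\to\infty$, $mh^5\to0$, $mh\Delta\to0$ and $m\Delta\to\infty$.
\item[(C6)] (For residuals only.) $K$ is a Lipschitz even density with compact
support, $h_1\to0$ and $h=O(h_1)$.
\end{description}

Conditions (C1)--(C5) ask no more than FFJ use. They assume positivity and
smoothness at the evaluation point, which in their Theorem 3 ranges over $I$.
They require moments of order above eight, which gives (C2), and
$n\Delta^{a}\to0$ for an exponent $a<1/2$, which gives $n^2\Delta\to0$. The
condition $m\Delta\to\infty$ is missing from their list, but their proof needs it
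to choose $a_N=o(m)$ with $a_N\Delta\to\infty$. We do not use their $G_2$
condition or their bound on transition densities.

FFJ carry out their proof for $R_i=Y_i^2$ and print no condition on $K$ or $h_1$.
Residuals require one, since a very narrow fit interpolates the data. Condition
(C6) allows $h_1=h$. By (C5) it also allows every $h_1\to0$ that meets the usual
requirement $m\Delta h_1\to\infty$ for estimating the drift.

We extend $r$ to a stationary process on the whole time axis. As $\sigma>0$, the
increments of $B$ over an interval are functions of the path of $r$ over that
interval. As $X$ has law $\pi$ for every $N$, any fixed, almost surely finite
function of $X$, such as $1/p(X)$, is $O_P(1)$. We use two standard facts.

\begin{description}
\item[(F1)] A regular one-dimensional diffusion with invariant probability $\pi$
and transition kernel $P_s$ satisfies
$$
\beta(s,x):=\sup_A|P_s(x,A)-\pi(A)|\downarrow0\qquad(s\to\infty)
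$$
for each $x$ (Rogers \& Williams, 2000, Theorem V.54.5). Under (C1), $r$ is such
a diffusion (Karatzas \& Shreve, 1991, \S5.5). Hence
$\beta(s):=E\beta(s,r_0)\downarrow0$.

\item[(F2)] For each $N$, let $(\mathcal G_j)$ be a finite filtration and let
$\alpha_j$ be $\mathcal G_j$-measurable. Let $\xi_j$ be
$\mathcal G_{j+1}$-measurable and independent of $\mathcal G_j$, with a fixed law
of mean zero and variance one. If $\sum\alpha_j^2\to1$ and $\max|\alpha_j|\to0$
in probability, then $\sum\alpha_j\xi_j\toD\mathcal N(0,1)$. This is the
martingale central limit theorem with constant limiting variance (Hall \& Heyde,
1980, Corollary 3.1 and the remarks after it), applied to
$\alpha_j1(|\alpha_j|\le1)\xi_j$.
\end{description}

\noindent{\bf Proof of Proposition \ref{P1}.} Write $\mu_s,\sigma_s,v_s$ for the
values at $r_s$. By It\^o's isometry and the Lipschitz property,
\begin{equation}\label{inc}
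E(r_s-r_0)^2+E(v_s-v_0)^2\le Ms\qquad(0\le s\le1).
\end{equation}
We have $e_0=2\varepsilon_0\sigma_0U+U^2$, where
$$
U=Y_0-\sigma_0\varepsilon_0=\Delta^{-1/2}\int_0^\Delta\mu_s\,ds
+\Delta^{-1/2}\int_0^\Delta(\sigma_s-\sigma_0)\,dB_s .
$$
Both $\sigma_0|\sigma_s-\sigma_0|$ and $(\sigma_s-\sigma_0)^2$ are at most
$|v_s-v_0|$. The isometry, (C2) and (\ref{inc}) therefore give
$E(\sigma_0U)^2\le M\Delta$ and $EU^2\le M\Delta^{1/2}$. Thus
$E|e_0|\le M\Delta^{1/2}$. Next,
$$
\hat\sigma^2_{ES}-v(X)=\sqrt2\,v(X)\sum_ia_i\xi_i
+\sum_ia_i\bigl[\{v(X_i)-v(X)\}\varepsilon_i^2+e_i\bigr].
$$
By (\ref{inc}) and the Cauchy--Schwarz inequality, the last sum has mean absolute
value at most $M(n\Delta)^{1/2}=o(n^{-1/2})$. \hfill$\Box$\\

The next lemma is the source of both Propositions \ref{P2} and \ref{P3}.

\begin{lemma}\label{L1}
For each $\delta>0$ there are a constant $M$ and events $G_t$, determined by the
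path on $[t-1,t]$, such that $P(G_t)\ge1-\delta$ and
$$
E\{F(r_t)1_{G_t}\mid\F_u\}\le M\{1\wedge(t-u)\}^{-1/2}\int F(x)\,dx
$$
for all $u<t$ and all $\F_u$-measurable random functions $F\ge0$.
\end{lemma}

\noindent{\bf Proof.} By stationarity take $t=1$, and by the tower property take
$u\ge0$. Choose a compact interval $J\subset I$ that contains the path on $[0,1]$
with probability at least $1-\delta/2$. The process
$\theta_s=(\mu/\sigma-\sigma'/2)(r_s)1_J(r_s)$ is bounded. Put
$$
\mathcal E_s=\exp\Bigl(-\int_0^s\theta_y\,dB_y-\frac12\int_0^s\theta_y^2\,dy\Bigr),
\qquad \tilde B_s=B_s-B_0+\int_0^s\theta_y\,dy .
$$
By Girsanov's theorem, $\tilde B$ is an $(\F_s)$-Brownian motion under
$d\tilde P=\mathcal E_1dP$. Let $G_1$ be the event that $r_s\in J$ and
$\mathcal E_s\le A\mathcal E_1$ for all $s\in[0,1]$, with $A$ so large that
$P(G_1)\ge1-\delta$.

Let $\Lambda'=1/\sigma$. On $G_1$, It\^o's formula gives
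$\Lambda(r_1)=\Lambda(r_u)+\tilde B_1-\tilde B_u$, and also
$1\le A\mathcal E_1/\mathcal E_u$. Bounding the Gaussian density by its maximum,
we obtain
$$
E\{F(r_1)1_{G_1}\mid\F_u\}\le A\tilde E\{F(r_1)1_{G_1}\mid\F_u\}
\le\frac{A}{\sqrt{2\pi(1-u)}}\int_J\frac{F(x)}{\sigma(x)}\,dx .
$$
Since $1/\sigma$ is bounded on $J$, the lemma follows. \hfill$\Box$\\

\noindent{\bf Proof of Proposition \ref{P2}.} Take $G=G_{t_N}$. For $2^j\le\ell$,
let $S_j(x)$ be the part of the sum with $2^j\le m-i<2^{j+1}$, with a fixed $x$
in place of $X$. It has at most $2^j$ terms. The triangle inequality for $q=1$,
or orthogonality for $q=2$, gives
$$
\int E|S_j(x)|^q\,dx\le2^jV,\qquad V=b\,E|\eta_0|^q\int|g|^q .
$$
The function $S_j$ is known at time $t_N-2^j\Delta$. By Lemma~\ref{L1},
$$
E\{1_G|S_j(X)|^q\}\le M2^j(1\wedge2^j\Delta)^{-1/2}V\le M(2^j\ell)^{1/2}V,
$$
because $2^j$ and $1/\Delta$ are at most $\ell$. Take $q$th roots, apply
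Minkowski's inequality and sum the geometric series. \hfill$\Box$\\

\noindent{\bf The gap.} From now on let
$\ell_0=\lceil(m/\Delta)^{1/2}\rceil$ and $k=m-\ell_0$. Then $\ell_0/m\to0$ and
$\ell_0\Delta\to\infty$. Call the path up to $t_k$ \emph{old} and the path on
$[t_m,t_N]$ \emph{recent}. Let $P^*$ be the law under which these two paths keep
their distributions but are independent. By the Markov property and (F1),
\begin{equation}\label{tv}
|P(A)-P^*(A)|\le\beta(\ell_0\Delta)\to0
\end{equation}
for all events $A$ determined by the two paths. For functions of these paths,
convergence in law, or in probability to a constant, may thus be checked under
either measure.\\

\noindent{\bf Proof of Proposition \ref{P3}.} By linearity, let $g$ be a
probability density. By Proposition~\ref{P2} with $\eta_i=1$, the terms
$k\le i<m$ contribute $O_P(\ell_0/m)$. It remains to show that
\begin{equation}\label{old}
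\hat p(X)=p(X)+o_P(1),\qquad\mbox{where}\quad
\hat p(x)=\frac1{kb}\sum_{i<k}g\Bigl(\frac{X_i-x}{b}\Bigr).
\end{equation}
Under $P^*$, $X$ is independent of $\hat p$ and has density $p$. It therefore
suffices that $\int_JE|\hat p(x)-p(x)|\,dx\to0$ for every bounded interval $J$.

Put $\zeta_i(x)=b^{-1}g\{(X_i-x)/b\}1_{G_{t_i}}$ and
$\bar\zeta=k^{-1}\sum_{i<k}\zeta_i$. Then $\int\zeta_i\le1$ and
$\int E|\hat p-\bar\zeta|\le\delta$. For $s=t_j-t_i>0$,
$$
E\{\zeta_j(x)\mid\F_{t_i}\}-E\zeta_j(x)\le
\begin{cases}Ms^{-1/2},&s\le1,\\ M\beta(s-1,X_i),&s>1.\end{cases}
$$
The first bound is Lemma~\ref{L1}. The second holds because, by the Markov
property and the same lemma, $E\{\zeta_j(x)\mid\F_{t_j-1}\}$ is a function of
$r_{t_j-1}$ with values in $[0,M]$.

Multiply by $\zeta_i(x)$, take expectations and integrate over $x$. This gives
$\int\Cov(\zeta_i,\zeta_j)\le M\gamma(s)$, where $\gamma(s)=s^{-1/2}$ for $s\le1$
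and $\gamma(s)=\beta(s-1)$ for $s>1$. The function $\gamma$ is integrable at the
origin and decreases to zero, so
$$
\int\Var\{\bar\zeta(x)\}\,dx\le\frac{\sup g}{kb}
+\frac{2M}{k\Delta}\int_0^{k\Delta}\gamma(s)\,ds\to0 .
$$
Finally, $E\hat p$ is the convolution of $p$ with an approximate identity, and so
tends to $p$ in $L^1$. Hence $\limsup\int_JE|\hat p-p|\le2\delta$, and $\delta$
is arbitrary. \hfill$\Box$\\

\noindent{\bf Proof of Proposition \ref{P4}.} The weights $L_i$ reproduce linear
functions, so
$$
\sqrt{mh}\,\{\hat\sigma_S^2-v(X)\}=\frac{D_2Q_0-D_1Q_1}{D_0D_2-D_1^2},
$$
where $Q_j=(mh)^{-1/2}\sum_{i<m}W_j(u_i)\{R_i-v(X)-v'(X)hu_i\}$. Let first
$R_i=Y_i^2$. The expression in braces is then
$$
\sqrt2\,v(X_i)\xi_i+e_i+\{v(X_i)-v(X)-v'(X)(X_i-X)\}.
$$
By Proposition~\ref{P2} with $\ell=m$, the first term contributes $O_P(1)$ to
$Q_j$, and the second $O_P\{(mh\Delta)^{1/2}\}=o_P(1)$. By (C1), the third is at
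most $C(X)(X_i-X)^2$ in absolute value, for a finite function $C$. It contributes
at most $C(X)(mh^5)^{1/2}D_0=o_P(1)$.

By Proposition~\ref{P3}, $(D_0,D_1,D_2)=p(X)(1,0,\int W_2)+o_P(1)$. The ratio
above is therefore $Q_0/p(X)+o_P(1)$, and division by $s_2(X)$ gives the claim.
Using residuals changes each $Q_j$ by $o_P(1)$, by Lemma~\ref{L2} below.
\hfill$\Box$\\

\noindent{\bf Proof of Theorem \ref{T}.} We show that
\begin{equation}\label{main}
\kappa_1(X)Z_1+\kappa_2(X)Z_2\toD\mathcal N(0,1)
\end{equation}
for all Borel functions with $\kappa_1^2+\kappa_2^2=1$.

First, $E|\kappa_1(X)-\kappa_1(X_m)|\to0$. For Lipschitz functions this follows
from (\ref{inc}). It extends to $\kappa_1$ by approximation in $L^1(\pi)$, since
$X$ and $X_m$ both have law $\pi$. Second, the terms $k\le i<m$ in
Proposition~\ref{P4} sum to $O_P\{(\ell_0/m)^{1/2}\}$, by Proposition~\ref{P2}.
Thus, by Propositions \ref{P1} and \ref{P4}, the left side of (\ref{main})
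differs by $o_P(1)$ from
\begin{equation}\label{mart}
\sum_{i=m}^{N-1}\alpha_i\xi_i+\sum_{i=0}^{k-1}\alpha_i\xi_i,
\end{equation}
where
$$
\alpha_i=\kappa_1(X_m)(n/\tau)^{1/2}a_i\quad(i\ge m),\qquad
\alpha_i=\frac{\kappa_2(X)W(u_i)}{\{mh\,\nu_0\,p(X)\}^{1/2}}\,
\frac{v(X_i)}{v(X)}\quad(i<k).
$$
Whenever $W(u_i)\ne0$ we have $|v(X_i)-v(X)|\le Mh$. Hence (\ref{ai}), and
(\ref{old}) with $g=W^2/\nu_0$, give
$$
\max_i|\alpha_i|=o_P(1),\qquad
\sum_i\alpha_i^2=\kappa_1^2(X_m)+\kappa_2^2(X)+o_P(1)=1+o_P(1).
$$

By (\ref{tv}) we may now work under $P^*$. Take the terms of (\ref{mart}) in the
order written, that is, $i=m,\dots,N-1,0,\dots,k-1$. For $i\ge m$, let
$\mathcal G_i$ be generated by the path on $[t_m,t_i]$. For $i\le k$, let it be
generated by the whole recent path together with $\F_{t_i}$. In the stated order
these $\sigma$-fields increase, and $\alpha_i$ is $\mathcal G_i$-measurable.
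Moreover $\xi_i$ is independent of $\mathcal G_i$ and measurable with respect to
the next $\sigma$-field. So (F2) proves (\ref{main}).

Constant $\kappa_1,\kappa_2$ give (a), by the Cram\'er--Wold device. For (b),
write
\begin{equation}\label{comb}
\sqrt{mh}\,\{\hat\sigma_I^2-v(X)\}
=\hat w\,(mh/n)^{1/2}s_1(X)Z_1+(1-\hat w)s_2(X)Z_2,
\end{equation}
and use (\ref{w}) and (\ref{main}) with $\kappa_1=ws_1/(d\omega)^{1/2}$ and
$\kappa_2=(1-w)s_2/\omega^{1/2}$. \hfill$\Box$\\

The proof for $R_i=Y_i^2$ is complete. The last lemma supplies the passage to
residuals, for which FFJ refer to Fan \& Yao (1998).

\begin{lemma}\label{L2}
Let $\rho=(mh)^{-1/2}$. Under (C6), for $j=0,1$,
$$
\rho\sum_{i<m}W_j(u_i)\{\hat f^2(X_i)-2Y_i\hat f(X_i)\}=O_P(\rho).
$$
\end{lemma}

\noindent{\bf Proof.} Let $\|\cdot\|$ be the norm of $L^2[-1,1]$, and let $b$ be
$h$ or $h_1$. If $g$, which may depend on $N$, satisfies
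$|g(z,u)|\le M1(|z|\le M)$ for $|u|\le1$, then
\begin{equation}\label{ret}
\Bigl\|\frac1{mb}\sum_{i<m}g\Bigl(\frac{X_i-X}b,\cdot\Bigr)Y_i\Bigr\|
=O_P\{(mb)^{-1/2}+\Delta^{1/2}\}=O_P(\rho).
\end{equation}
Indeed, $Y_i$ is a martingale difference of variance $Ev(r_0)$ plus a drift term
of mean absolute value at most $M\Delta^{1/2}$. For the first part, use
Proposition~\ref{P2} with $q=2$ and integrate over $u$. For the second, take
absolute values, replace $g$ by its bound and use $q=1$.

Put $K_l(z)=z^lK(z)$ and $z_i=(X_i-X)/h_1$, and define
$$
A_l(y)=\frac1{mh_1}\sum_{i<m}K_l(z_i-y),\qquad
T_l(y)=\frac1{mh_1}\sum_{i<m}K_l(z_i-y)Y_i .
$$
For $|u|\le1$, the function $\phi(u)=\hat f(X+hu)$ equals
$(A_2T_0-A_1T_1)/(A_0A_2-A_1^2)$ at $y=hu/h_1$, and these $y$ stay in a fixed
bounded interval. On that interval, Proposition~\ref{P3} shows that $A_l$ has
Lipschitz constant $O_P(1)$ and that $A_l(y)=p(X)\int K_l+o_P(1)$ pointwise,
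hence uniformly. The denominator is thus uniformly $p^2(X)\int K_2+o_P(1)$.
Applying (\ref{ret}) to $K_l(z-hu/h_1)$ and to its almost everywhere derivative
in $u$, we get $\|\phi\|+\|\phi'\|=O_P(\rho)$, and so $\sup|\phi|=O_P(\rho)$.

The quadratic term of the lemma is at most $\rho^{-1}D_0\sup\phi^2=O_P(\rho)$.
For the cross term, let $H(u)=\rho\sum_{i<m}W_j(u_i)1(u_i\ge u)Y_i$. By
(\ref{ret}), $H(-1)$ and $\|H\|$ are $O_P(1)$. Therefore
$$
\rho\sum_{i<m}W_j(u_i)Y_i\phi(u_i)
=\phi(-1)H(-1)+\int_{-1}^1\phi'(u)H(u)\,du=O_P(\rho).\eqno\Box
$$

\begin{center}{\bf References}\end{center}
\begin{itemize}
\item[] Bandi, F.M. \& Phillips, P.C.B. (2003). Fully nonparametric estimation of
scalar diffusion models. {\em Econometrica} {\bf 71}, 241--283.

\item[] Beutner, E., Heinemann, A. \& Smeekes, S. (2017). A justification of
conditional confidence intervals. arXiv:1710.00643.

\item[] Dacunha-Castelle, D. \& Florens-Zmirou, D. (1986). Estimation of the
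coefficients of a diffusion from discrete observations. {\em Stochastics}
{\bf 19}, 263--284.

\item[] Fan, J., Fan, Y. \& Jiang, J. (2005). Dynamic integration of time- and
state-domain methods for volatility estimation. arXiv:math/0506029. Journal
version: {\em J. Am. Statist. Assoc.} {\bf 102} (2007), 618--631.

\item[] Fan, J., Fan, Y. \& Lv, J. (2007). Aggregation of nonparametric
estimators for volatility matrix. arXiv:math/0701107.

\item[] Fan, J. \& Yao, Q. (1998). Efficient estimation of conditional variance
functions in stochastic regression. {\em Biometrika} {\bf 85}, 645--660.

\item[] Fan, J. \& Yao, Q. (2003). {\em Nonlinear Time Series: Nonparametric and
Parametric Methods}. Springer, New York.

\item[] Fan, J. \& Zhang, C.M. (2003). A reexamination of diffusion estimators
with applications to financial model validation. {\em J. Am. Statist. Assoc.}
{\bf 98}, 118--134.

\item[] Florens-Zmirou, D. (1993). On estimating the diffusion coefficient from
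discrete observations. {\em J. Appl. Prob.} {\bf 30}, 790--804.

\item[] Hall, P. \& Heyde, C.C. (1980). {\em Martingale Limit Theory and Its
Application}. Academic Press, New York.

\item[] Jacod, J. \& Protter, P. (2012). {\em Discretization of Processes}.
Springer, Heidelberg.

\item[] Karatzas, I. \& Shreve, S.E. (1991). {\em Brownian Motion and Stochastic
Calculus}, 2nd ed. Springer, New York.

\item[] Lunde, R. (2019). Sample splitting and weak assumption inference for time
series. arXiv:1902.07425.

\item[] Rogers, L.C.G. \& Williams, D. (2000). {\em Diffusions, Markov Processes
and Martingales}, Vol. 2, 2nd ed. Cambridge University Press.

\item[] Volkonskii, V.A. \& Rozanov, Yu.A. (1959). Some limit theorems for random
functions. I. {\em Theory Prob. Appl.} {\bf 4}, 178--197.

\item[] Yu, B. (1994). Rates of convergence for empirical processes of stationary
mixing sequences. {\em Ann. Prob.} {\bf 22}, 94--116.
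\end{itemize}
\end{document}
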